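\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\divi}{\mathrm{div}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\sAut}{\mathrm{sAut}}

\title{Short proofs of three theorems on the manifold set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main theorems of Crowley and Macko on the size of the manifold set. In the simply-connected case we multiply the tangent bundle by an integer. For their examples with infinite structure set and a single homeomorphism type, we replace cancellation theory by a direct argument, which also lowers the required genus by one.
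\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Throughout, $M$ is a topological manifold of dimension $n \geq 5$ which is closed, connected and oriented, and $\pi = \pi_1(M)$. The manifolds in the homotopy type of $M$, counted up to homeomorphism, form the {\em manifold set} $\sM(M)$. Those in its simple homotopy type, counted up to $h$-cobordism, form the set $\sM^{s/h}(M)$. Surgery theory computes instead the structure sets $\sS^s(M)$ and $\sS^h(M)$, whose elements also record a (simple) homotopy equivalence $f \colon N \to M$. We omit the decoration when $\Wh(\pi) = 0$, and we write $\eta$ for the normal invariant.

Crowley and Macko \cite{CM} asked when an infinite structure set forces an infinite manifold set. Their answer consists of three main results, \cite[Theorems 1.4, 1.5 and 1.6]{CM}, and we reprove all three.

The first two use the following invariant. Fix $d_k > 0$ such that $d_k$ times the Hirzebruch class $\sL_k \in H^{4k}(B\mathrm{STOP};\Q)$ is integral. Then $\sL_k(N)$ lies in the lattice
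\begin{equation} \label{eq:lattice}
(1/d_k) \cdot \bigl( H^{4k}(N;\Z)/\mathrm{tors} \bigr) \subset H^{4k}(N;\Q).
\end{equation}
The {\em divisibility} of a non-zero element of a lattice is the largest integer dividing it, and that of $0$ is $0$. Let $\divi_k(N)$ be the divisibility of $\sL_k(N)$. It is an $h$-cobordism invariant, and changing $d_k$ only multiplies it by a constant.

\begin{thm}[{\cite[Theorem 1.4]{CM}}] \label{thmA}
For simply-connected $M$, the conditions $|\sS(M)| = \infty$ and $|\sM(M)| = \infty$ are equivalent. When they hold, there is a $k$ with $0 < 4k < n$ such that $\divi_k$ takes infinitely many values on $\sM(M)$.
\end{thm}

For general $\pi$, let $c \colon M \to B\pi$ classify the universal cover. Let $V_k \subset H^{4k}(M;\Q)$ be the rational span of the classes $(f^{-1})^*\sL_k(N) - \sL_k(M)$ for $[f \colon N \to M] \in \sS^h(M)$.

\begin{thm}[{Cf.~\cite[Theorem 1.5]{CM}}] \label{thmB}
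Let $\eta(\sS^h(M))$ be infinite. Each of the following hypotheses implies that $\sM^{s/h}(M)$ is infinite:
\begin{enumerate}
\item the homotopy type of $M$ contains a stably parallelisable manifold;
\item $V_k \neq 0$ and $\sL_k(M) \in V_k$ for some $0 < 4k < n$;
\item $\pi$ is an $n$-dimensional Poincar\'e duality group, $c_*[M]$ is rationally non-zero, and $c_* \colon H_{n-4k}(M;\Z) \to H_{n-4k}(B\pi;\Z)$ has infinite kernel for some $0 < 4k < n$.
\end{enumerate}
\end{thm}

In \cite{CM}, hypothesis (2) asks for a non-zero lattice $L$ in the image of $\eta$ modulo torsion, which has finite index in a lattice containing $\sL_k(M)$. This implies our version, since then $\sL_k(M) \in \Q L \subset V_k$.

The third result goes in the opposite direction. Let $n = 2q$ with $q \geq 3$ odd, and let $K$ be the $2$-skeleton of the torus $T^r$ with its product cell structure. Choose a smooth regular neighbourhood $W_K$ of $K$ in $\R^{n+1}$ and set
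\[ M_{r,g} := \partial W_K \,\sharp_g\, (S^q \times S^q). \]
This manifold has $\pi = \Z^r$, so $\Wh(\pi) = 0$ by \cite{BHS}. Let $\sAut_\pi(M)$ be the group of simple self-equivalences of $M$ inducing the identity on $\pi$. It acts on $\sS^s(M)$ by composition, and the orbit set is the {\em polarised manifold set} $\sM_\pi(M)$.

\begin{thm}[{Cf.~\cite[Theorem 1.6]{CM}}] \label{thmC}
Let $r \geq 3$ and $g \geq r+2$. Then $\sS(M_{r,g})$ is infinite, while $\sM_\pi(M_{r,g})$ is a single point.
\end{thm}

The hypothesis in \cite{CM} is $g \geq r+3$. We do not treat the smooth variants in \cite[\S 1.1]{CM}.

\subsection{Comparison with the original proofs} \label{ss:comparison}

The proof of Theorem \ref{thmA} in \cite{CM} uses algebraic surgery to make $\sS(M)$ into a group. It then shows that the classes $(f^{-1})^*\sL_k(N)$ fill a coset of a full sublattice, and finds large divisibilities in this coset by reducing modulo primes. We need none of these steps. Some multiple of the tangent bundle is fibre homotopically trivial, so classical surgery can multiply the first non-zero $\sL$-class, and with it its divisibility, by arbitrarily large integers.

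For Theorem \ref{thmB} we keep the group structure and the invariants used in \cite{CM}. Here the saving is more modest: all three cases follow by moving $\sL_k$ along one line through the origin.

The proof of Theorem \ref{thmC} in \cite{CM} determines the stable homotopy type of $M_{r,g}$, computes its surgery exact sequence, and applies the cancellation theorem of Crowley and Sixt \cite[Theorem 1.1]{CS}. That theorem rests on Kreck's modified surgery and an analysis of the monoids $l_{2q+1}(\Z\pi)$. We replace the computation by an upper bound read off from $W_K$. In place of cancellation we observe that the middle level of Wall's realisation of a rank $g$ isometry on $\partial W_K$ is both $M_{r,g}$ and the manifold which we want to identify with $M_{r,g}$. What remains is to bound the rank, and we do this in full by row operations.

\subsection{Related work} \label{ss:related}

The invariant $\divi_k$, and the use of the assembly map and of pinch maps in Theorem \ref{thmC}, are taken from \cite{CM}; for pinch maps in general see \cite[\S 4]{MTW}. Varying $\sL$-classes within a homotopy type goes back to Browder and Novikov; see \cite{Bro} and the survey of Davis \cite{Dav}.

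Reading the middle level of a bordism from both ends is an idea of Wall \cite{Wal64}. An algebraic counterpart of our use of it appears in \cite[\S 1.3]{CS}. In dimension four, stable range conditions are used to bound numbers of stabilisations by Hambleton \cite{Ham} and by Khan \cite{Kha}, whose bound for virtually abelian groups of rank $r$ is also $r+2$. Lemma \ref{lem:rank} is a case of the known stability of unitary $K_1$, see \cite{MKV, BPT}, and its proof below adapts Stein's method for orthogonal groups \cite{Ste}. Lemma \ref{lem:kronecker} is the classical argument of Kronecker and Bass.

\medskip

Section \ref{sec:surgery} lists the standard results which we quote. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved, independently of one another, in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Background from surgery theory} \label{sec:surgery}

We use the surgery exact sequence of \cite{Wal99, KS}, with either decoration:
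\[ \sN(M \times I, \partial) \xrightarrow{~\theta_{n+1}~} L_{n+1}(\Z\pi) \xrightarrow{~\omega~} \sS(M) \xrightarrow{~\eta~} \sN(M) \xrightarrow{~\theta_n~} L_n(\Z\pi). \]
An element of $\sN(M) = [M, \G/\TOP]$ is a stable bundle $\xi$ with a fibre homotopy trivialisation. We choose signs so that the corresponding normal map $f \colon N \to M$ has stable tangent bundle $\tau_N = f^*(\tau_M \oplus \xi)$. The homotopy groups of $B\G$ are finite, so $[M, B\G]$ is a finite group. The maps $\G/\TOP \to B\mathrm{STOP} \leftarrow B\mathrm{SO}$ are rational equivalences. Hence the map
\begin{equation} \label{eq:L}
[M, \G/\TOP] \to 1 + \textstyle\bigoplus_{k>0} H^{4k}(M;\Q), \qquad \xi \mapsto \sL(\xi),
\end{equation}
which takes Whitney sums to products, is finite-to-one and a rational isomorphism.

\begin{thm}[Browder, Novikov; see \cite{Bro} and {\cite[Essay V]{KS}}] \label{thm:BN}
Let $M$ be simply-connected. Then $\eta$ is injective. For each fibre homotopically trivial stable bundle $\xi$ over $M$ there is a homotopy equivalence $f \colon N \to M$ with $\sL_k(N) = f^*\sL_k(\tau_M \oplus \xi)$ whenever $4k < n$.
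\end{thm}

Both assertions follow from the exact sequence, because the closed Milnor and Kervaire manifolds realise $L_{n+1}(\Z)$ and $L_n(\Z)$. For the second, a connected sum with these manifolds kills the surgery obstruction and changes the bundle only over the top cell. Nothing else is needed for Theorem \ref{thmA}.

For general $\pi$, let $\LL$ be the $1$-connective quadratic $L$-spectrum of $\Z$. For $i > 0$ its homotopy groups $\pi_i\LL$ are $\Z, 0, \Z/2, 0$ according as $i \equiv 0,1,2,3$ mod $4$, and they vanish for $i \leq 0$. We quote the following facts from \cite[\S 18]{Ran}. The surgery sequence is an exact sequence of abelian groups, in which $\theta_j$ is identified with the composition
\begin{equation} \label{eq:assembly}
H_j(M;\LL) \xrightarrow{~c_*~} H_j(B\pi;\LL) \xrightarrow{~A~} L_j(\Z\pi).
\end{equation}
The natural isomorphism $H_n(-;\LL) \otimes \Q \cong \bigoplus_{k>0} H_{n-4k}(-;\Q)$, followed by Poincar\'e duality, gives homomorphisms $\delta_k \colon \sN(M) \to H^{4k}(M;\Q)$ with
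\begin{equation} \label{eq:delta}
\delta_k \eta [f \colon N \to M] = (f^{-1})^*\sL_k(N) - \sL_k(M).
\end{equation}
The kernel of $L_n^s \to L_n^h$ is $2$-torsion by the Rothenberg sequence, so $\eta(\sS^s(M))$ has finite index in $\eta(\sS^h(M))$. For $\pi = \Z^r$ the assembly map $A$ is injective in all degrees; see \cite[Theorem 5.1]{Sha} and \cite[Example 24.16]{Ran}.

Finally we recall the odd $L$-groups from \cite[\S 6]{Wal99}. Let $q \geq 3$ be odd, let $\Wh(\pi) = 0$ and put $\Lambda = \Z\pi$. Write $*$ for the conjugate transpose, and give $H_m = \Lambda^m \oplus \Lambda^m$ the hyperbolic form
\[ \lambda\bigl((a,b),(a',b')\bigr) = a^*b' - b^*a', \qquad \mu(a,b) = a^*b \in \Lambda/\{t + \bar t \mid t \in \Lambda\}. \]
Let $U_m$ be its isometry group. Then $L_{2q+1}(\Lambda)$ is an abelian quotient of $\bigcup_m U_m$. The {\em flip} $(a_1,b_1) \mapsto (b_1,-a_1)$ is zero in this quotient, as is every isometry which maps $\Lambda^m \oplus 0$ or $0 \oplus \Lambda^m$ onto itself.

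\begin{thm}[{\cite[Theorem 6.5 and its proof]{Wal99}}] \label{thm:wall}
Let $X$ be a closed connected oriented smooth $2q$-manifold with fundamental group $\pi$, and let $\alpha \in U_g$. There is a smooth normal bordism $P \to X \times I$, with surgery obstruction $[\alpha]$, from $\id_X$ to a homotopy equivalence $\varphi \colon X' \to X$. It is built by attaching $g$ trivial $q$-handles, which gives the middle level $X \sharp_g (S^q \times S^q)$, and then $g$ handles of index $q+1$. Over a given disc in $X$ it can be taken to be a product.
\end{thm}

\section{Multiples of the tangent bundle when $\pi_1(M) = \{e\}$} \label{sec:A}

\begin{proof}[Proof of Theorem \ref{thmA}]
The set $\sM(M)$ is a quotient of $\sS(M)$. So it suffices to assume that $\sS(M)$ is infinite and to find $0 < 4k < n$ such that $\divi_k$ is unbounded on $\sM(M)$.

Since $\eta$ is injective and \eqref{eq:L} is finite-to-one, the homotopy equivalences $f \colon N \to M$ give infinitely many classes $(f^{-1})^*\sL(N) = \sL(M)\sL(\xi)$. By the signature theorem these all agree in degree $n$. Hence some $N$ has $\sL_k(N) \neq 0$ with $0 < 4k < n$. Replace $M$ by this $N$, which does not change the manifold set, and take the least such $k$.

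Let $m$ be the order of $\tau_M$ in the finite group $[M,B\G]$. For $j \geq 0$, Theorem \ref{thm:BN} with $\xi = jm\,\tau_M$ gives a homotopy equivalence $f_j \colon N_j \to M$. By the minimality of $k$,
\[ \sL(\tau_M \oplus \xi) = \sL(M)^{1+jm} = 1 + (1+jm)\,\sL_k(M) + \text{terms of higher degree}. \]
Thus $\sL_k(N_j) = (1+jm) f_j^*\sL_k(M)$. It follows that $\divi_k(N_j) = (1+jm)\,\divi_k(M)$, which tends to infinity with $j$.
\end{proof}

\begin{rem}
This also gives the criterion of \cite[Theorem 3.1]{CM}: the two sets are infinite exactly when $H^{4k}(M;\Q) \neq 0$ for some $0 < 4k < n$. Necessity appeared in the proof. Conversely, \eqref{eq:L} provides $\xi$ with $\sL_k(\xi) \neq 0$. Then either $M$ or the manifold $N$ of Theorem \ref{thm:BN} has $\sL_i \neq 0$ for some $0 < i \leq k$, and the rest of the proof applies.
\end{rem}

\section{Lines of $\sL$-classes when $\pi_1(M)$ is arbitrary} \label{sec:B}

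Fix $k > 0$. Let $Q(N)$ denote either $H^{4k}(N;\Q)$ or its quotient by the image of $H^{4k}(B\pi_1(N);\Q)$, with the same choice for all $N$. In both cases the image of \eqref{eq:lattice} is a lattice in $Q(N)$ which homotopy equivalences preserve. So the divisibility of $[\sL_k(N)] \in Q(N)$ is an $h$-cobordism invariant.

\begin{lem} \label{lem:line}
If the image of $V_k$ in $Q(M)$ is non-zero and contains $[\sL_k(M)]$, then $\sM^{s/h}(M)$ is infinite.
\end{lem}

\begin{proof}
Write $[\sL_k(M)] = av$, with $a \in \Q$ and with $v \neq 0$ in the image of $V_k$. After replacing $v$ by a multiple, we have $v = [\delta_k\eta(x)]$ for some $x \in \sS^s(M)$. Let $f_j \colon N_j \to M$ represent $jx$. By \eqref{eq:delta}, $(f_j^{-1})^*[\sL_k(N_j)] = (a+j)v$, whose divisibility tends to infinity with $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Case (2) is Lemma \ref{lem:line} for $Q = H^{4k}(-;\Q)$. In case (1), the infinite finitely generated group $\eta(\sS^h(M))$ has positive rank, so some $V_k$ is non-zero. The stably parallelisable manifold shows that $-\sL_k(M) \in V_k$, and the lemma applies again.

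In case (3), let $Z \neq 0$ be the kernel of
\[ H^{4k}(M;\Q) \to H_{n-4k}(B\pi;\Q), \qquad u \mapsto c_*(u \cap [M]). \]
By \eqref{eq:assembly} and exactness, $Z \subset V_k$. The composition of $c^*$ with the displayed map is the isomorphism $- \cap c_*[M]$, so $H^{4k}(M;\Q) = \im(c^*) \oplus Z$. Thus $V_k$ maps onto the non-zero cokernel of $c^*$, and we apply the lemma with the second choice of $Q$.
\end{proof}

\section{Why $|\sS(M_{r,g})| = \infty$ and $|\sM_\pi(M_{r,g})| = 1$} \label{sec:C}

In this section $M = M_{r,g}$, $n = 2q \equiv 2$ mod $4$ and $\Lambda = \Z[\Z^r]$. We deduce Theorem \ref{thmC} from three lemmas, following the division made in \cite[\S 5]{CM}.

\begin{lem} \label{lem:infinite}
For $r \geq 3$ the set $\sS(M)$ is infinite.
\end{lem}

\begin{lem} \label{lem:normal}
Each element of $\ker(\theta_n)$ is the normal invariant of an element of $\sAut_\pi(M)$.
\end{lem}

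\begin{lem} \label{lem:action}
For $g \geq r+2$, each structure $\omega(\rho)$ with $\rho \in L_{n+1}(\Lambda)$ is represented by an element of $\sAut_\pi(M)$.
\end{lem}

The first two lemmas use the following observations. The manifold $M$ bounds
\[ W := W_K \,\natural_g\, (S^q \times D^{q+1}) \simeq K \vee \textstyle\bigvee_g S^q, \]
and $c$ factors as $M \to W \to K \to T^r$. The torus splits stably as a wedge of spheres, one for each cell, and $K$ corresponds to the spheres of dimension at most two.

\begin{proof}[Proof of Lemma \ref{lem:infinite}]
By \eqref{eq:assembly}, $\theta_{n+1}$ factors through $H_{n+1}(K;\LL) \cong H_1(K;\Z/2)$, so it has finite image. As $A$ is injective, $L_{n+1}(\Lambda)$ contains the infinite group $H_3(T^r;\pi_{n-2}\LL) = H_3(T^r;\Z)$. Hence $\im(\omega) \cong \mathrm{coker}(\theta_{n+1})$ is infinite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
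Let $s$ be the number of $2$-cells of $K$. We show that $|\ker(\theta_n)| \leq 2^s$, and then exhibit $2^s$ self-equivalences with distinct normal invariants.

Since $\pi_q\LL = 0$, we have $H_n(W;\LL) = H_n(K;\LL)$. This group injects into $H_n(T^r;\LL)$ and hence into $L_n(\Lambda)$. So $\ker(\theta_n)$ is the kernel of $H_n(M;\LL) \to H_n(W;\LL)$, which is a quotient of $H_{n+1}(W,M;\LL)$. The Atiyah--Hirzebruch spectral sequence for the last group has terms
\[ H_{n+1-i}(W,M;\pi_i\LL) \cong H^i(W;\pi_i\LL). \]
The only non-zero one is $H^2(W;\Z/2) = (\Z/2)^s$, which proves the bound.

Each $2$-cell of $K$ thickens to a $2$-handle of $W$, which meets $M$ in a {\em belt} $D^2 \times S^{n-2}$. Let $\gamma \colon (D^2,S^1) \to (\Omega^{n-2}S^{n-2},\id)$ represent the generator of $\pi_n(S^{n-2}) = \Z/2$. For a set $J$ of $2$-cells, define the pinch map $h_J \colon M \to M$ to be $(x,y) \mapsto (x,\gamma_x(y))$ on the belts belonging to $J$ and the identity elsewhere. The same construction with $-\gamma$ gives a homotopy inverse. Loops can be pushed off the belts, so $h_J \in \sAut_\pi(M)$.

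Let $\kappa$ generate $H^2(\G/\TOP;\Z/2)$. The class $\eta(h_J)^*\kappa$ comes from the cohomology of the belts in $J$ relative to their boundaries. Its value on $D^2 \times \{y\}$ is the Arf invariant of the transverse preimage of this disc. By the Pontryagin--Thom construction this is the Arf invariant of the framed surface representing $\gamma$, which is $1$. So $\eta(h_J)^*\kappa$ is the restriction to $M$ of the class in $H^2(W;\Z/2) = (\Z/2)^s$ given by the indicator function of $J$. Restriction is injective, because $H^2(W,M;\Z/2) \cong H_{n-1}(W;\Z/2) = 0$. Hence the $2^s$ elements $\eta(h_J) \in \ker(\theta_n)$ are distinct.
\end{proof}

For Lemma \ref{lem:action} we must represent $\rho$ by an isometry of small rank. A vector is {\em unimodular} if its entries generate the unit ideal, and $e_1$ denotes the first standard basis vector.

\begin{lem} \label{lem:kronecker}
Let $R$ be a commutative Noetherian ring of dimension at most $m-2$, and let $x \in R^m$. There are elements $y_i = x_i + t_ix_1$, for $2 \leq i \leq m$, such that every prime containing $y_2,\dots,y_m$ contains $x_1$. If $x$ is unimodular, then a product of elementary matrices takes $x$ to $e_1$.
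\end{lem}

\begin{proof}
Given $y_2,\dots,y_{i-1}$, consider the finitely many minimal primes over $(y_2,\dots,y_{i-1})$ which do not contain $x_1$. By prime avoidance there is a $t_i$ lying in exactly those of them which do not contain $x_i$. Then $y_i$ lies in none of them. By induction, a prime containing $y_2,\dots,y_i$ but not $x_1$ has height at least $i-1$, and for $i = m$ there is no such prime. If $x$ is unimodular, then so is $(y_2,\dots,y_m)$, so we can make the first entry $1$ and clear the others.
\end{proof}

\begin{lem} \label{lem:rank}
The map $U_{r+2} \to L_{n+1}(\Lambda)$ is onto.
\end{lem}

\begin{proof}
Let $\alpha \in U_m$ with $m \geq r+3$; we represent $[\alpha]$ in $U_{m-1}$. As $\dim\Lambda = r+1$, Lemma \ref{lem:kronecker} applies to $\Lambda$ and its quotients. Without changing $[\alpha]$ we may compose $\alpha$ with the flip and with the isometries
\[ (a,b) \mapsto (Ba,(B^*)^{-1}b), \qquad (a,b) \mapsto (a,\, b-(T+T^*)a), \]
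where $B \in GL_m(\Lambda)$ and $T$ is any $m \times m$ matrix. We use these to simplify the unimodular vector $(a,b) = \alpha(e_1,0)$.

Moves of the first kind preserve the ideal $\mathfrak a = (a_1,\dots,a_m)$. The vector $b$ is unimodular over $\Lambda/\mathfrak a$ and elementary matrices lift to $\Lambda$, so we can arrange that $b \equiv e_1$ mod $\mathfrak a$. Next replace $a_i$ by $a_i + t_ia_1$ for $i \geq 2$, as in Lemma \ref{lem:kronecker}. This changes $b$ only by subtracting $\sum_{i \geq 2} \bar t_i b_i \in \mathfrak a$ from $b_1$. Now a prime containing $a_2,\dots,a_m$ contains $\mathfrak a$, and so misses $b_1$. After the flip, $a$ is therefore unimodular, and a further move of the first kind gives $a = e_1$.

Since $\mu(a,b) = 0$, we now have $b_1 = t + \bar t$ for some $t \in \Lambda$. Let $T$ have first column $(t,b_2,\dots,b_m)$ and all other columns zero. The corresponding move of the second kind makes $b = 0$. So $\alpha$ fixes $e = (e_1,0)$, and it induces an isometry $\beta$ of $e^\perp/\langle e \rangle = H_{m-1}$. Then $(1 \oplus \beta)^{-1}\alpha$ maps $\Lambda^m \oplus 0$ onto itself, whence $[\alpha] = [\beta]$.
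\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:action}]
By Lemma \ref{lem:rank}, $\rho = [\alpha]$ with $\alpha \in U_g$. Apply Theorem \ref{thm:wall} to $X = \partial W_K$. We obtain a normal bordism $P$ from $\id_X$ to $\varphi \colon X' \to X$, whose middle level is $X \sharp_g (S^q \times S^q) = M$. Forming connected sums in a disc over which $P$ is a product does not change the surgery obstruction. So $\omega(\rho) \in \sS(M)$ is represented by
\[ \varphi \,\sharp\, \id \colon X' \sharp_g (S^q \times S^q) \to M. \]

Now turn $P$ upside down. Its middle level is obtained from $X'$ by surgery on $g$ disjoint $(q-1)$-spheres. These are null-homotopic in $P$, so their images under $\varphi$ are null-homotopic in $X$, so they are null-homotopic in $X'$. Since $\dim X' = 2(q-1)+2$, general position shows that they form a trivial link. The middle level is therefore the connected sum of $X'$ with $g$ sphere bundles $S(\nu_i)$. Here $\nu_i$ is the normal bundle in $P$ of the $q$-sphere formed by the core of the $i$th handle and a spanning disc in $X'$.

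The hypersurface $X \subset \R^{n+1}$ is stably parallelisable, and hence so is the normal bordism $P$. Thus $\nu_i$ is a stably trivial bundle of rank $q+1$ over $S^q$, and so it is trivial. We obtain a diffeomorphism
\[ \psi \colon M \to X' \sharp_g (S^q \times S^q). \]
On fundamental groups, $\psi$ and $\varphi \,\sharp\, \id$ induce the isomorphisms given by the inclusions of the three levels $X$, $M$ and $X'$ in $P$. So $(\varphi \,\sharp\, \id) \circ \psi$ lies in $\sAut_\pi(M)$, and it represents $\omega(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion is Lemma \ref{lem:infinite}. Let $[f] \in \sS(M)$. By Lemma \ref{lem:normal}, $f$ is normally bordant to some $h \in \sAut_\pi(M)$. Then $h^{-1}f$ is normally bordant to the identity, so $[h^{-1}f] \in \im(\omega)$. By Lemma \ref{lem:action}, $[h^{-1}f] = [h']$ with $h' \in \sAut_\pi(M)$. Thus $[f] = [hh']$ lies in the orbit of $[\id_M]$.
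\end{proof}

\small
\begin{thebibliography}{MTW80}

\bibitem[BHS64]{BHS}
H.~Bass, A.~Heller, and R.~G. Swan.
\newblock The Whitehead group of a polynomial extension.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 22:61--79, 1964.

\bibitem[BPT03]{BPT}
A.~Bak, V.~Petrov, and G.~Tang.
\newblock Stability for quadratic $K_1$.
\newblock {\em $K$-Theory}, 30(1):1--11, 2003.

\bibitem[Bro72]{Bro}
W.~Browder.
\newblock {\em Surgery on simply-connected manifolds}.
\newblock Springer, 1972.

\bibitem[CM17]{CM}
D.~Crowley and T.~Macko.
\newblock On the cardinality of the manifold set.
\newblock arXiv:1708.02089, 2017.

\bibitem[CS11]{CS}
D.~Crowley and J.~Sixt.
\newblock Stably diffeomorphic manifolds and $l_{2q+1}(\Z[\pi])$.
\newblock {\em Forum Math.}, 23(3):483--538, 2011. arXiv:0808.2008.

\bibitem[Dav00]{Dav}
J.~F. Davis.
\newblock Manifold aspects of the Novikov conjecture.
\newblock In {\em Surveys on surgery theory, Vol.~1}, Ann. of Math. Stud. 145. Princeton University Press, 2000.

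\bibitem[Ham22]{Ham}
I.~Hambleton.
\newblock A stability range for topological $4$-manifolds.
\newblock arXiv:2209.01189, 2022.

\bibitem[Kha16]{Kha}
Q.~Khan.
\newblock Cancellation for $4$-manifolds with virtually abelian fundamental group.
\newblock arXiv:1606.05968, 2016.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann.
\newblock {\em Foundational essays on topological manifolds, smoothings, and triangulations}.
\newblock Ann. of Math. Stud. 88. Princeton University Press, 1977.

\bibitem[MKV88]{MKV}
B.~A. Magurn, W.~van der Kallen, and L.~N. Vaserstein.
\newblock Absolute stable rank and Witt cancellation for noncommutative rings.
\newblock {\em Invent. Math.}, 91:525--542, 1988.

\bibitem[MTW80]{MTW}
I.~Madsen, L.~R. Taylor, and B.~Williams.
\newblock Tangential homotopy equivalences.
\newblock {\em Comment. Math. Helv.}, 55(3):445--484, 1980.

\bibitem[Ran92]{Ran}
A.~A. Ranicki.
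\newblock {\em Algebraic $L$-theory and topological manifolds}.
\newblock Cambridge Tracts in Math. 102. Cambridge University Press, 1992.

\bibitem[Sha69]{Sha}
J.~L. Shaneson.
\newblock Wall's surgery obstruction groups for $G \times Z$.
\newblock {\em Ann. of Math. (2)}, 90:296--334, 1969.

\bibitem[Ste78]{Ste}
M.~R. Stein.
\newblock Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups.
\newblock {\em Japan. J. Math. (N.S.)}, 4:77--108, 1978.

\bibitem[Wal64]{Wal64}
C.~T.~C. Wall.
\newblock On simply-connected $4$-manifolds.
\newblock {\em J. London Math. Soc.}, 39:141--149, 1964.

\bibitem[Wal99]{Wal99}
C.~T.~C. Wall.
\newblock {\em Surgery on compact manifolds}.
\newblock Math. Surveys Monogr. 69. American Mathematical Society, second edition, 1999.

\end{thebibliography}

\end{document}
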